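\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Exceptional points of the Lipkin model]{On the distribution of exceptional points of the Lipkin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each parity block of the $N$-particle Lipkin Hamiltonian has about $N^2/4$ exceptional points, that is, complex couplings at which energy levels coalesce. Heiss, Scholtz and Geyer studied their behaviour for large $N$ numerically in 2005.

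We determine the limit. The exceptional points accumulate exactly on a region bounded by four explicit curves. This region lies outside the open unit disc and touches the unit circle only at $\pm1$ and $\pm i$. In it the exceptional points have a limiting density, given by elliptic integrals; in suitable period coordinates the density is constant on a triangle. In particular, the smallest radius of convergence of the perturbation series of the levels tends to $1$.
\end{abstract}
\maketitle

\section{Introduction}

The model of Lipkin, Meshkov and Glick \cite{LMG} has served since 1965 as a test case for many-body perturbation theory, and it is a standard example of a quantum phase transition. Its Hamiltonian is
\[
H=J_z+\frac{\lambda}{2N}\,(J_+^2+J_-^2),
\]
acting in the representation of spin $N/2$. In a suitable basis $e_0,\dots,e_N$,
\begin{equation}\label{matrix}
He_k=(k-\tfrac N2)e_k+\frac{\lambda}{2N}\big[(N-k)(N-k-1)e_{k+2}+k(k-1)e_{k-2}\big].
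\end{equation}
Fix $\nu\in\{0,1\}$, and let $H_N(\lambda)$ be the restriction of $H$ to the span of the $e_k$ with $k\equiv\nu \pmod 2$. Its size is $d=\lfloor (N-\nu)/2\rfloor+1$. The discriminant $D_N(\lambda)$ of its characteristic polynomial is an even polynomial of degree at most $d(d-1)$, and $D_N(0)\ne0$. The zeros of $D_N$ are the \emph{exceptional points}; we count them with multiplicity. At each of them $H_N(\lambda)$ has a Jordan block, because it is tridiagonal with nonzero off-diagonal entries.

Exceptional points limit the convergence of perturbation series. Their approach to the real axis is also regarded as the analogue, for quantum phase transitions, of the condensation of Yang--Lee zeros \cite{CHM,SDC}. For the Lipkin model the transition occurs at $\lambda=\pm1$. The problem of describing its exceptional points as $N\to\infty$ was studied by Heiss, Scholtz and Geyer, whose computations suggest the following.

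\medskip
\noindent{\bf Observation A.} \cite{HSG} {\it As $N$ grows, the disc $|\lambda|<1$ remains free of exceptional points, while exceptional points accumulate along the real axis for $|\lambda|>1$.}
\medskip

For real $\lambda$ the limiting density of states was found by Ribeiro, Vidal and Mosseri \cite{RVM}. To our knowledge, neither the limit set nor the limit distribution of the exceptional points has been determined. We determine both.

\subsection{Location of the exceptional points}
It is convenient to use the variable $\kappa=i/\lambda$. Let $\Q$ be the open first quadrant. With principal branches, put
\[
g(\kappa):=\kappa\artanh\frac{\beta}{\kappa}-\artanh\beta,\qquad \beta:=\sqrt{\frac{1+\kappa^2}{2}},\qquad\kappa\in\Q,
\]
\[
\Omega_+:=\{\kappa\in\Q\mid \Re g(\kappa)<0\}.
\]
Let $\Omega$ be the closure of the union of $\Omega_+$ and its three images under reflections in the axes, and let $\Lambda:=\{\lambda\ne0\mid i/\lambda\in\Omega\}$.

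\begin{theorem}\label{thm-location}
The following statements hold.
\begin{itemize}
\item[(1)] A compact subset of $\C\setminus\Lambda$ contains no exceptional point of $H_N$ when $N$ is large.
\item[(2)] An open set that meets $\Lambda$ contains at least $\delta N^2$ exceptional points of $H_N$, for some $\delta>0$ and all large $N$.
\item[(3)] The set $\Lambda$ lies in $\{|\lambda|\ge1\}$ and meets the unit circle exactly at $\pm1,\pm i$. Moreover, $\Lambda\cap\R=\R\setminus(-1,1)$.
\end{itemize}
\end{theorem}

Thus Observation A holds in the limit, and the free region is in fact strictly larger than the unit disc.

\begin{corollary}\label{cor-radius}
The smallest of the radii of convergence of the Taylor series at $\lambda=0$ of the $d$ eigenvalues of $H_N(\lambda)$ tends to $1$ as $N\to\infty$.
\end{corollary}

\subsection{The limiting density}
For $\kappa\ne\pm1$ and $c\in\C$, consider the quadratic differential $q(t)dt^2$ with
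\begin{equation}\label{q}
q(t):=\frac{(1+\kappa)^2t^2-4ct-(1-\kappa)^2}{4t^2(t^2-1)}=\frac{(1+\kappa)^2(t-t_1)(t-t_2)}{4t^2(t^2-1)}.
\end{equation}
A \emph{trajectory} is a maximal curve on which $q\,dt^2<0$. \emph{Length} always refers to the metric $\frac1\pi|q|^{1/2}|dt|$. We say that $(\kappa,c)$ has a \emph{tripod} if $-1,1,t_1,t_2$ are distinct and the three trajectories from one zero, which we then call $t_1$, end at $-1$, $1$ and $t_2$. The lengths of these three \emph{legs} are denoted by $l_-,l_+,l_0$, respectively.

\begin{theorem}\label{thm-tripod}
Let $\kappa\in\Q$. There is a $c$ such that $(\kappa,c)$ has a tripod if and only if $\kappa\in\Omega_+$. In that case there are exactly two such values $\pm c(\kappa)$. For a suitable choice of sign, $(l_-,l_+)$ is a real-analytic diffeomorphism of $\Omega_+$ onto the triangle
\[
T:=\{l_->0,\ l_+>\tfrac12,\ l_-+l_+<1\}.
\]
\end{theorem}

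For $\kappa\in\Omega_+$ and $c=c(\kappa)$, put $v:=2t(t^2-1)\sqrt q$ and
\begin{equation}\label{rho}
\rho(\kappa):=\bigg|\int_0^\infty\frac{dt}{v}\bigg|^2\bigg/\iint_{\C}\frac{dA(t)}{|v|^2}.
\end{equation}
Here the path avoids the tripod and $dA$ is area measure. Extend $\rho$ by reflection in the axes, and by zero elsewhere.

\begin{theorem}\label{thm-density}
As $N\to\infty$, we have the weak convergence
\[
\frac4{N^2}\sum_{D_N(\lambda)=0}\delta_{i/\lambda}\longrightarrow\rho\,dA .
\]
The limit is a probability measure, and on $\Omega_+$ it equals $2\,|dl_-\wedge dl_+|$. For all but $o(N^2)$ of the pairs $(\lambda,E)$ with $E$ a multiple eigenvalue of $H_N(\lambda)$, exactly two levels meet at $E$, with square-root branching.
\end{theorem}

\begin{remark}
The closest rigorous result known to us concerns the quasi-exactly solvable quartic oscillator. Its level crossings were studied by Shapiro and Tater \cite{ST}, and located by exact WKB analysis by Bertola, Chavez-Heredia and Grava \cite{BCG}. The idea that a level crossing quantizes two periods at once appears in \cite{BCG}. So does the description of a double eigenvalue by vanishing integrals of a squared eigenfunction, a version of which we use in Section \ref{sec-free}. The link between zeros of Heun polynomials and quadratic differentials is developed in \cite{MFR,STT}, and the zeros of the Lipkin eigenpolynomials are used in \cite{RVM}.

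The new difficulty is that the residues $\pm(1\pm\kappa)/2$ of $\sqrt q\,dt$ are not real and vary with the coupling. Trajectories spiral into the poles, and Strebel's existence theorem does not apply. We construct the tripods by the method of continuity instead, starting from a symmetric configuration. They produce as many exceptional points as the degree of $D_N$ allows, and this count gives their uniqueness.
\end{remark}

Section \ref{sec-tripod} constructs the tripods. In Section \ref{sec-local} a monodromy argument produces exceptional points near every tripod. Theorems \ref{thm-tripod} and \ref{thm-density} are proved in Section \ref{sec-density}, and Theorem \ref{thm-location} and Corollary \ref{cor-radius} in Section \ref{sec-free}.

\section{Existence of tripods}\label{sec-tripod}

This section establishes the following part of Theorem \ref{thm-tripod}.

\begin{theorem}\label{thm-exist}
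There is a real-analytic function $c$ on $\Omega_+$ such that $(\kappa,c(\kappa))$ has a tripod. The map $(l_-,l_+)$ is a local diffeomorphism whose Jacobian has absolute value $\rho/2$. Every limit value of the lengths as $\kappa\to\partial\Omega_+$ satisfies
\begin{equation}\label{cluster}
l_-l_+l_0=0\quad\text{or}\quad l_+=\tfrac12 .
\end{equation}
Finally, $(0,1)\subset\partial\Omega_+$.
\end{theorem}

We first describe $\Omega_+$. Differentiation gives
\begin{equation}\label{gprime}
g'(\kappa)=\artanh\frac\beta\kappa,\qquad g''(\kappa)=\frac1{(1-\kappa^2)\beta}.
\end{equation}

\begin{lemma}\label{lem-shape}
There is a real-analytic function $X$ on $(0,1)$ with $0<X(y)<\sqrt{1-y^2}$ such that
\[
\Omega_+=\{x+iy\mid 0<y<1,\ 0<x<X(y)\}.
\]
The zero set of $\Re g$ in $\Q$ is the arc $x=X(y)$. The set $\{\Re g>0\}$ is connected and unbounded.
\end{lemma}

\begin{proof}
Since $\Re(\beta/\kappa)>0$, we have $\Re g'>0$. So $\Re g$ increases strictly along horizontal lines. For $0<y<1$ we have $\beta(iy)>0$ and
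\[
g(iy)=y\arctan(\beta/y)-\artanh\beta<0 .
\]
For $y\ge1$ the boundary value $g(iy)$ is purely imaginary.

Let $\kappa=e^{i\varphi}$ with $0<\varphi<\pi/2$. Then $\beta=\sqrt{\cos\varphi}\,e^{i\varphi/2}$ and $\beta/\kappa=\bar\beta$. Write $\artanh\beta=ae^{i\chi}$ with $a>0$. The number $\beta^{-1}\artanh\beta=\int_0^1(1-s^2\beta^2)^{-1}ds$ has positive imaginary part, so $\sin(\chi-\varphi/2)>0$. Hence
\[
\Re g=a\big(\cos(\varphi-\chi)-\cos\chi\big)=2a\sin\tfrac\varphi2\,\sin(\chi-\tfrac\varphi2)>0 .
\]
The lemma follows from these signs and the implicit function theorem.
\end{proof}

We use the local structure of trajectories freely \cite{Strebel}. In particular, only one trajectory ends at a simple pole, so $(\kappa,c)$ has at most one tripod. Put $r:=(1-\kappa)/(1+\kappa)$, so that $t_1t_2=-r^2$. Tripods are preserved by the symmetries
\begin{equation}\label{sym}
(\kappa,c,t)\mapsto(\kappa,-c,-t),\quad(\bar\kappa,\bar c,\bar t),\quad(-\kappa,-c,1/t).
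\end{equation}
If there is a tripod then $c\neq0$, since otherwise $t\mapsto-t$ would give a second tripod centred at $t_2$.

Let $K\subset\C\setminus\{0\}$ be a compact set without closed curves, made of finitely many arcs of trajectories and their endpoints. Call $K$ \emph{admissible} if the length measure $\mu$ on $K$ has mass $1$ and
\begin{equation}\label{S}
S(t):=\int\frac{d\mu(s)}{t-s}-\frac{1-\kappa}{2t}\quad\text{satisfies}\quad S^2=q\ \text{ off }K.
\end{equation}
Then $S$ changes sign across $K$. So an odd number of arcs of $K$ end at each simple zero or simple pole of $q$, and an even number at any other point.

\begin{lemma}\label{lem-basic}
Let $\Gamma$ be a tripod. Let $S$ be the branch of $\sqrt q$ on $\C\setminus\Gamma$ with $tS\to(1+\kappa)/2$ at $\infty$.
\begin{itemize}
\item[(1)] If $\operatorname{Res}_0S=-(1-\kappa)/2$, then $\Gamma$ is admissible, so $l_-+l_++l_0=1$. This is always the case when $\kappa\notin\R$.
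\item[(2)] If two points of $\Gamma$ are joined by a straight segment of length $\delta<|\Im\kappa|$, then their distance along $\Gamma$ is at most $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Go once counterclockwise along the two-sided boundary of $\Gamma$. The angles in the metric are $\pi$ at $\pm1$ and $t_1$, and $3\pi$ at $t_2$. Hence $S\,dt/i$ is real and of constant sign. The integral of $S\,dt$ is $2\pi i$ if $\operatorname{Res}_0S=-(1-\kappa)/2$, and $2\pi i\kappa$ otherwise. The second case forces $\kappa\in\R$. In the first case $S\,dt/(\pi i)$ is the length element, and Cauchy's formula gives \eqref{S}.

For (2), it suffices to treat a piece of the segment that meets $\Gamma$ only at its ends. The integral of $S\,dt/(\pi i)$ over this piece is $s+m(1-\kappa)$. Here $m\in\mathbb Z$, and $s$ is the signed length of a path along the boundary of $\Gamma$ between the two ends. Taking imaginary parts gives $m=0$. So $|s|$ is at most the length of the piece.
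\end{proof}

The next lemma is a circular version of the classical convex hull argument for Stieltjes polynomials.

\begin{lemma}\label{lem-disc}
Let $K$ be admissible and $\Re\kappa\ge0$. Suppose that $|t|$ attains its maximum on $K$ at a point $t_0$ which is not a pole of $q$. Then $\Re\kappa=0$ and $K\subset\{|t|=|t_0|\}$.

Consequently, $K\setminus\{\pm1\}$ lies in the open unit disc if $\Re\kappa>0$, and there is no tripod with $\kappa\in i\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Either $q(t_0)=0$, or the two boundary values of $S$ at $t_0$ are opposite. In both cases the principal value of $\int d\mu(s)/(t_0-s)$ is $(1-\kappa)/(2t_0)$. Multiply by $2t_0$, subtract $1$ and take real parts. This gives
\[
\int\frac{|t_0|^2-|s|^2}{|t_0-s|^2}\,d\mu(s)=-\Re\kappa ,
\]
and the integrand is nonnegative. For the last assertion, apply this to the tripod or to its image under $t\mapsto1/t$, noting that a tripod cannot lie on a circle.
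\end{proof}

Near an admissible tripod $\Gamma$, the integrals of $\pm\sqrt q\,dt/(\pi i)$ along the legs extend $l_-,l_+,l_0$ to holomorphic functions of $(\kappa,c)$. Their sum is $1$ by the residue theorem.

\begin{lemma}\label{lem-open}
Near an admissible tripod $\Gamma$ the following hold.
\begin{itemize}
\item[(1)] The numbers $\alpha_\pm:=\partial_cl_\pm$ are linearly independent over $\R$, and $(l_-,l_+)$ are holomorphic coordinates on $\C^2$.
\item[(2)] There is a tripod close to $\Gamma$ if and only if $l_\pm\in\R$. This set is a real-analytic graph over $\kappa$. On it $|dl_-\wedge dl_+|=\frac12\rho\,dA(\kappa)$, with $\rho$ given by \eqref{rho}.
\end{itemize}
\end{lemma}

We call the graph in (2) the \emph{local sheet} through $\Gamma$.

\begin{proof}
The legs ending at $\pm1$ lift to a homology basis of the elliptic curve of $\sqrt q$, and $\partial_c(S\,dt)=-dt/v$ is its holomorphic differential. Hence
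\[
|\Im(\bar\alpha_-\alpha_+)|=\frac{2}{4\pi^2}\iint_\C\frac{dA}{|v|^2}>0 .
\]
The differential $\partial_\kappa(S\,dt)$ has only simple poles. Its residues are $\frac12$ at $0$ and $-\frac12$ at $\infty$ on the sheet of $S$, and the opposite numbers on the other sheet. Riemann's bilinear relation gives
\[
J:=\alpha_-\partial_\kappa l_+-\alpha_+\partial_\kappa l_-=\pm\frac1{2\pi i}\int_0^\infty\frac{dt}v .
\]
This is nonzero because the Abel map of an elliptic curve is injective. So (1) holds.

After a small perturbation, each trajectory from $t_1$ still enters a small disc about its former endpoint. It ends at the critical point in that disc exactly when the corresponding $l_j$ is real. The equations $\Im l_\pm=0$ can be solved for $c$ by (1). The formula for the area form follows from $\alpha_-dl_+-\alpha_+dl_-=J\,d\kappa$.
\end{proof}

The continuity argument starts from the real segment.

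\begin{lemma}\label{lem-start}
There is a neighbourhood of $(0,1)$ whose part in $\Q$ is connected and carries a continuous family of tripods. In this family $l_+\to\frac12$ as $\kappa$ tends to a point of $(0,1)$. If $\log t$ is continued along the tripod from $\log(-1)=\pi i$, then
\begin{equation}\label{winding}
\log t_1+\log t_2=2\operatorname{Log}r+3\pi i .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\kappa<1$ and $c=0$, with $t_1=-r$ and $t_2=r$. By the Schwarz--Christoffel formula, $\int\sqrt q\,dt$ maps the second quadrant onto a horizontal strip with one step in a side. The widths of the strip are $\pi(1\pm\kappa)/4$. The step is the image of $[-1,-r]$, and the straight side is the image of the imaginary axis. Prolong the step across the strip and reflect in the axes. We obtain four trajectories: the segments $(-1,-r)$ and $(r,1)$, of lengths $m_-=m_+=\kappa/2$, and an upper and a lower arc from $-r$ to $r$, of lengths $m_u=m_d=(1-\kappa)/2$.

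Extend these lengths holomorphically in $(\kappa,c)$. The residue theorem gives
\[
m_u+m_d=1-\kappa,\qquad m_-+m_+=\kappa .
\]
As in Lemma \ref{lem-open}, the equations $\Im m_-=\Im m_d=0$ determine $c$ for $\kappa$ near $(0,1)$. Then $t_1$ remains joined to $-1$, and to $t_2$ along the lower arc.

Put $w=\int_{t_2}^t\sqrt q\,dt$. We take the branch that behaves like $(1+\kappa)/(2t)$ at $\infty$, continued from above to the upper arc and the right segment. Near $t_2$ we have $\Re w>0$ in the sector between these two curves, and $\Re w<0$ in the two adjacent sectors. Moreover $w(t_1)=\pi im_u$ and $w(1)=-\pi im_+$. Hence
\[
\Re w(t_1)=\Re w(1)=\pi\Im\kappa .
\]
If $\Im\kappa>0$ is small, the third trajectory from $t_1$ therefore follows the upper arc, passes $t_2$ inside that sector, follows the right segment, and ends at $1$. Its length $m_u+m_+$ tends to $\frac12$.

Along this tripod the arguments of $t_1$ and $t_2$ are close to $\pi$ and $2\pi$. Since $t_1t_2=-r^2$, this gives \eqref{winding}.
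\end{proof}

\begin{lemma}\label{lem-closed}
Every sequence of tripods with $\kappa_k\in\Q$ has a subsequence along which the parameters and the lengths converge, and the legs converge uniformly. Denote the limits by $\kappa,c,l_j$, and the union of the limit paths by $K$.
\begin{itemize}
\item[(1)] If $\Im\kappa>0$, then $K$ is admissible. It is a tripod if $l_-l_+l_0\ne0$. If $l_-l_+=0$, then $\Re\kappa=0$.
\item[(2)] If $\kappa\in\{0,1\}$, then $l_-l_+l_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-disc} the tripods lie in the closed unit disc. There we have $|q|\ge\frac18|1+\kappa_k|^2|t-t_1||t-t_2|$. So a path of Euclidean diameter $\delta$ in the disc has length at least $C^{-1}|1+\kappa_k|\delta^2$. The total length is $1$ and the diameter is $2$, so $\kappa_k$ is bounded. Since $|t_1|,|t_2|\le1$, so is $c_k$. The same estimate shows that the legs, parametrized proportionally to length, are equicontinuous. This gives the subsequence.

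Put $Z=\{0,\pm1,t_1,t_2\}$ for the limit differential. Off $Z$, the limit paths run along trajectories with speeds $l_j$. Thus $K$ is connected, contains $\pm1,t_1,t_2$, and consists of arcs of trajectories joining points of $Z$. If $\kappa\neq1$, then $0$ is at infinite distance, so $0\notin K$.

(1) By Lemma \ref{lem-basic}(2), the limit paths embed the abstract tree with edge lengths $l_-,l_+,l_0$ in the plane. They therefore meet $Z$ only at the vertices, and \eqref{S} passes to the limit. This proves the first two assertions. If $l_\pm=0$, then $t_1=\pm1$ is a point of maximal modulus and is not a pole. Lemma \ref{lem-disc} gives $\Re\kappa=0$.

(2) We use the following remark. If a trajectory joins two simple poles and one of them lies in $K$, then $K$ lies in the closure of that trajectory. Indeed, no other trajectory ends at either pole.

Let $\kappa=0$. Then $t_1t_2=-1$, so $t_1=e^{i\alpha}$ and $t_2=-e^{-i\alpha}$. On $t=e^{i\varphi}$ we have
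\[
q\,dt^2=-\frac{\sin\varphi-\sin\alpha}{4\sin\varphi}\,d\varphi^2 .
\]
If $\sin\alpha\ne0$, the semicircle not containing $t_1$ is a trajectory joining $\pm1$. This contradicts the remark. Hence $\{t_1,t_2\}=\{\pm1\}$ and $q=1/(4t^2)$. Two of the limit paths join $1$ to $-1$, and each has length at least $\frac12$. The third length is therefore $0$.

Let $\kappa=1$, so that $q=(t-c)/(t(t^2-1))$ and $\{t_1,t_2\}=\{0,c\}$. The case $c=\pm1$ is excluded by the remark, applied to the segment from $0$ to $\mp1$. Suppose $c\notin\{0,\pm1\}$. By the remark, each of the three poles is joined to $c$. The function $\Re\int_c^t\sqrt q\,dt$ is then single-valued off $K$ and zero on $K$. So the integral of $\sqrt q\,dt$ between two points of $K$ is imaginary along any path, and
\[
\int_0^1\frac{\sqrt{t-c}}{\sqrt{t(1-t^2)}}\,dt\in\R .
\]
This forces $c$ to be real and negative. The interval $(-1,0)$ likewise forces $c>0$, a contradiction. Hence $c=0$ and $q=1/(t^2-1)$. It follows that $l_\pm\ge\frac12$ and $l_0=0$.
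\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
By Lemma \ref{lem-open}, the tripods with $\kappa\in\Q$ form a surface on which $\kappa$ is a local coordinate. Let $\mathcal X$ be the component containing the family of Lemma \ref{lem-start}. By continuity, \eqref{winding} holds on $\mathcal X$.

{\bf Step 1.} We show that $\kappa:\mathcal X\to\Q$ is proper over $\{\Re g\ne0\}$.

Take a sequence in $\mathcal X$ with no convergent subsequence and with $\kappa_k\to\kappa\in\Q$. By Lemma \ref{lem-closed}(1), in the limit $l_0=0$ and $l_\pm>0$. Thus $t_1=t_2$. By \eqref{winding}, $t_1=-ir$, and its argument along the leg from $-1$ is $\operatorname{Arg}r+\frac{3\pi}2\in(\frac\pi2,\frac{3\pi}2)$. By Lemma \ref{lem-disc}, this leg is homotopic to the straight segment in the punctured unit disc. Therefore
\begin{equation}\label{I}
\pm l_-=I(\kappa):=\frac1{2\pi}\int_{-1}^{-ir}\frac{(1+\kappa)t+i(1-\kappa)}{t\sqrt{1-t^2}}\,dt .
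\end{equation}
The function $I$ is holomorphic on $\Q$. The integrand is linear in $\kappa$ and vanishes at the upper limit, so
\begin{equation}\label{I2}
I''(\kappa)=\frac1{2\pi}\cdot\frac{-i(1+r)}{\sqrt{1+r^2}}\cdot\frac{r'}r=\pm\frac{i}{\pi(1-\kappa^2)\beta}.
\end{equation}
As $\kappa\to i$, all of $I,I',g,g'$ tend to $0$. By \eqref{gprime}, $I=\pm ig/\pi$. Since $l_-$ is real, $\Re g(\kappa)=0$.

{\bf Step 2.} We show that $\kappa$ maps $\mathcal X$ diffeomorphically onto $\Omega_+$.

By Step 1, the map is a covering, possibly empty, over each of the domains $\Omega_+$ and $\{\Re g>0\}$. Its image is bounded by Lemma \ref{lem-closed}, so it misses the second domain. The image is open, so it also misses the arc $\{\Re g=0\}$. Thus $\mathcal X$ is a connected covering of the simply connected domain $\Omega_+$. This defines $c(\kappa)$. Lemma \ref{lem-open} gives the Jacobian, and Lemma \ref{lem-start} gives $(0,1)\subset\partial\Omega_+$.

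{\bf Step 3.} We prove \eqref{cluster} at a point $\kappa\in\partial\Omega_+$.

For $\kappa\in(0,1)$ use Lemma \ref{lem-start}, and for $\kappa\in\{0,1\}$ use Lemma \ref{lem-closed}(2). Suppose $\Im\kappa>0$ and $l_-l_+l_0\ne0$. Then the limit is a tripod, and $\kappa\in\Q$ by Lemma \ref{lem-disc}. The limit therefore belongs to $\mathcal X$, which contradicts $\kappa\notin\Omega_+$.
\end{proof}

\section{Exceptional points near a tripod}\label{sec-local}

We now return to $H_N$. For $\lambda\ne0$ and $E\in\C$, set
\begin{equation}\label{param}
n:=\frac{N+1}2,\qquad\kappa:=\frac{N}{N+1}\cdot\frac i\lambda,\qquad c:=\frac{\kappa E}{n}.
\end{equation}
The factor $N/(N+1)$ does not affect any of our limits. Let $\mathcal M_N$ be the set of $(\kappa,c)$ for which $E$ is a multiple eigenvalue of $H_N(\lambda)$.

\begin{theorem}\label{thm-local}
Let $A$ be a sufficiently small neighbourhood, in its local sheet, of a tripod with $\kappa\notin\R$. For large $N$, each point of $A$ with $(nl_-,nl_+)\in\mathbb Z^2$ lies within $O(1/n)$ of a point of $\mathcal M_N$. The estimate is uniform, and these points of $\mathcal M_N$ can be chosen distinct.
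\end{theorem}

We realize $H_N$ as a Heun operator. Put $Y_k=(t+1)^{k/2}(t-1)^{(N-k)/2}$ and
\[
\mathcal L:=t(t^2-1)\partial_t^2+\big[(1-n+n\kappa)(t^2-1)+t^2\big]\partial_t-\tfrac N2(n\kappa+\tfrac12)t .
\]
A direct calculation gives
\[
\mathcal LY_k=n\kappa(\tfrac N2-k)Y_k+\tfrac14(N-k)(N-k-1)Y_{k+2}-\tfrac14k(k-1)Y_{k-2}.
\]
So $-\mathcal L/(n\kappa)$ acts on $e_k=e^{\pi ik/4}Y_k$ by \eqref{matrix}. Let $\nu_-=\nu$, and let $\nu_+\in\{0,1\}$ be congruent to $N-\nu$ modulo $2$. Then $E$ is an eigenvalue of $H_N(\lambda)$ if and only if
\begin{equation}\label{heun}
(\mathcal L+n^2c)Y=0
\end{equation}
has a nonzero solution of the form
\begin{equation}\label{poly}
Y=(t+1)^{\nu_-/2}(t-1)^{\nu_+/2}R(t),\qquad R\in\C[t],\quad\deg R\le d-1 .
\end{equation}
Put $\theta=n(1-\kappa)$. The exponents of \eqref{heun} are $0,\frac12$ at $\pm1$ and $0,\theta$ at $0$. At $\infty$ they correspond to the powers $t^{N/2}$ and $t^{\theta-1-N/2}$. The function $\psi:=t^{(1-\theta)/2}(t^2-1)^{1/4}Y$ satisfies
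\begin{equation}\label{normal}
\psi''=\Big(n^2q(t)-\frac1{4t^2}-\frac3{4(t^2-1)^2}\Big)\psi .
\end{equation}

Fix a simple arc from $-1$ to $1$ in $\C\setminus\{0\}$. Let $Y_\pm$ be the solution with exponent $\nu_\pm/2$ at $\pm1$, and let $\widetilde Y_\pm$ be the solution with the other exponent. Continue all four along the arc. The next lemma lets us avoid any asymptotic analysis at the poles $0$ and $\infty$.

\begin{lemma}\label{lem-mono}
Let $\kappa\notin\R$. If $Y_-$ and $Y_+$ are proportional, while $\widetilde Y_-$ and $\widetilde Y_+$ are not, then $Y_-$ has the form \eqref{poly}.
\end{lemma}

\begin{proof}
Up to the signs $(-1)^{\nu_\pm}$, the monodromies at $\pm1$ are two different reflections fixing $Y_-$. So the monodromy around the arc is $(-1)^NU$, where $U$ is a nontrivial unipotent matrix fixing $Y_-$.

Let $M$ be the monodromy at $0$, chosen so that $(-1)^NUM$ is the monodromy along a large circle. By the exponents, both $M$ and $UM$ have eigenvalues $1$ and $e^{2\pi i\theta}$. Hence $\operatorname{tr}((U-1)M)=0$. This means that $Y_-$ is an eigenvector of $M$. Therefore
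\[
Y_-=t^a(t+1)^{\nu_-/2}(t-1)^{\nu_+/2}R(t),\qquad a\in\{0,\theta\},\quad R\in\C[t].
\]
The number $a+\frac12(\nu_-+\nu_+)+\deg R$ equals $N/2$ or $\theta-1-N/2$. Since $\theta\notin\R$, this forces $a=0$ and $\deg R=d-1$.
\end{proof}

Now take the arc formed by the two legs of the tripod that end at $\pm1$.

\begin{lemma}\label{lem-airy}
There are constants $b_\pm\ne0$ and signs $s_\pm$ with the following property. Fix $C>0$. For $(\kappa,c)$ near the tripod with $|\Im l_\pm|\le C/n$, the Wronskian of $Y_-$ and $Y_+$ is a nonvanishing holomorphic multiple of
\[
W=1+X_-+X_++O(1/n),\qquad X_\pm:=(-1)^{\nu_\pm}b_\pm e^{2\pi is_\pm nl_\pm}.
\]
The same holds for $\widetilde Y_-$ and $\widetilde Y_+$ with $\widetilde W=1-X_--X_++O(1/n)$.
\end{lemma}

\begin{proof}
We use Langer's transformation \cite[Chapter 11]{Olver}. Define $\xi$ by $q\,dt^2=-\xi\,d\xi^2$ and $\xi(t_1)=0$. The two legs become the segments from $0$ to
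\[
\xi_\pm=\omega_\pm(3\pi l_\pm/2)^{2/3},
\]
where $\omega_\pm$ are distinct cube roots of unity. Near these segments $t$ is holomorphic in $(\xi,\kappa,c)$, and $\sqrt{t\mp1}$ is a local coordinate at $\xi_\pm$. By \eqref{normal}, $u=(dt/d\xi)^{-1/2}\psi$ satisfies
\[
u''=(-n^2\xi+h(\xi))u,
\]
with $h$ independent of $n$. The function $h$ is holomorphic also at $\xi_\pm$, since \eqref{heun} is regular in the variable $\sqrt{t\mp1}$. The solution with exponent $\frac12$ has $u(\xi_\pm)=0$. The solution with exponent $0$ has $u'(\xi_\pm)=O(1)u(\xi_\pm)$.

Put $x=n^{2/3}\xi$. The rays $x^3>0$ bound three sectors. In each, the equation $B''+xB=0$ has a decaying solution, and any two of these solutions are independent. Let $B_0$ belong to the sector between the rays through $\omega_-$ and $\omega_+$. Let $B_\pm$ belong to the other sector adjacent to the ray through $\omega_\pm$. Near that ray, $B_0$ and $B_\pm$ are nonzero constant multiples of
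\[
x^{-1/4}\exp\big(\varepsilon\tfrac{2i}3(x/\omega_\pm)^{3/2}\big)\big(1+O(|x|^{-3/2})\big),
\]
with opposite signs $\varepsilon$. These expansions may be differentiated.

On our two segments $\Im x^{3/2}$ is bounded, so each $B_j$ is $O((1+|x|)^{-1/4})$ there. Variation of constants shows that the coefficient vector of $u$ in the basis $B_\pm,B_0$ is constant along the segment, up to a relative error
\[
O\Big(n^{-4/3}\int_0^{n^{2/3}|\xi_\pm|}(1+y)^{-1/2}dy\Big)=O(1/n).
\]
The conditions at $\xi_\pm$ show that for $Y_\pm$ this vector is proportional to
\[
\big(1,\ (-1)^{\nu_\pm}a_\pm e^{2\pi is_\pm nl_\pm}\big)+O(1/n),
\]
with constants $a_\pm\ne0$. For $\widetilde Y_\pm$ the second entry changes sign. Now compute the Wronskians at $x=0$. The term containing $B_0$ twice vanishes, and the other three have nonzero coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
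Near a point of $A$ with $nl_\pm=m_\pm\in\mathbb Z$, use the coordinates $\zeta_\pm=nl_\pm-m_\pm$. By Lemma \ref{lem-airy} and Cauchy's estimates, for bounded $\zeta$ the system $W=(2\pi in)^{-1}\partial_cW=0$ is an $O(1/n)$ perturbation of
\[
1+X_-+X_+=0,\qquad s_-\alpha_-X_-+s_+\alpha_+X_+=0 .
\]
Here $\alpha_\pm$ are evaluated at the point of $A$. Since $\alpha_+/\alpha_-\notin\R$, this linear system has a unique solution, and both its entries are nonzero. It gives a nondegenerate solution $\zeta$, which we choose continuously over $A$. The implicit function theorem then gives, uniformly, a solution of $W=\partial_cW=0$. Different pairs $(m_-,m_+)$ give different solutions.

Since $W+\widetilde W=2+O(1/n)$, Lemma \ref{lem-mono} shows that $\det(E-H_N(\lambda))$ vanishes wherever $W$ does. Also $dW\ne0$, so $W$ divides the determinant locally. Hence each of our solutions lies in $\mathcal M_N$.
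\end{proof}

\section{The limiting distribution}\label{sec-density}

We compare the lower bound from Section \ref{sec-local} with the degree of $D_N$.

\begin{proof}[Proof of Theorems \ref{thm-tripod} and \ref{thm-density}]
At a point of $\mathcal M_N$, take the local Weierstrass factor of the characteristic polynomial. Call the vanishing order of its discriminant the \emph{order} of the point. Each order is at least $1$. It equals $1$ only if exactly two levels meet, with square-root branching. The orders over a given $\lambda$ add up to the multiplicity of $\lambda$ as a zero of $D_N$. Hence
\begin{equation}\label{degree}
\#\mathcal M_N\le\deg D_N\le d(d-1)<n^2 .
\end{equation}

Let $\sigma$ be a vague limit point of the measures $n^{-2}\sum_{p\in\mathcal M_N}\delta_p$ on $\C^2$. Its mass is at most $1$. By Theorem \ref{thm-local}, $\sigma$ dominates the measure $|dl_-\wedge dl_+|$ on every local sheet with $\kappa\notin\R$.

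The symmetries \eqref{sym} carry the graph of $c$ over $\Omega_+$ to eight surfaces, two over each quadrant. They are disjoint because $c\ne0$. Consequently,
\begin{equation}\label{area}
8\int_{\Omega_+}|dl_-\wedge dl_+|\le\sigma(\C^2)\le1 .
\end{equation}

The line $l_+=\frac12$ cuts the simplex $\{l_\pm>0,\ l_-+l_+<1\}$ into the triangle $T$, of area $\frac18$, and a trapezoid of area $\frac38$. By \eqref{cluster}, the local diffeomorphism $(l_-,l_+)$ is proper over each piece. So it is a covering of each, possibly empty. Its image is open and nonempty, so at least one covering is nonempty. By \eqref{area}, it covers $T$ exactly once and misses the trapezoid. Being open, it also misses the dividing line. Thus it is a diffeomorphism onto $T$.

Equality therefore holds in \eqref{area}, and $\sigma$ is exactly $|dl_-\wedge dl_+|$ on the eight surfaces. It also follows that $\#\mathcal M_N=(1+o(1))n^2$. By \eqref{degree}, the points of order greater than $1$ have total order $o(n^2)$. No mass escapes, so we may project to the $\kappa$-plane. Together with Theorem \ref{thm-exist}, this proves Theorem \ref{thm-density}.

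Every tripod with $\kappa\notin\R$ lies in the support of $\sigma$, which is the closure of the eight surfaces. By Lemma \ref{lem-open}, the set of $\kappa$ that carry an admissible tripod is open. Hence
\begin{equation}\label{alltripods}
\text{every admissible tripod has $\kappa$ in the interior of $\Omega$.}
\end{equation}
For $\kappa\in\Q$ this means $\kappa\in\Omega_+$. Over such a point the support of $\sigma$ consists of $\pm c(\kappa)$. This completes the proof of Theorem \ref{thm-tripod}.
\end{proof}

\begin{remark}
The proof also locates the coalescing levels. For all but $o(N^2)$ of the coalescences with $i/\lambda\in\Omega_+$, we have $2E/N=\pm i\lambda\,c(i/\lambda)+o(1)$.
\end{remark}

\section{The region free of exceptional points}\label{sec-free}

Theorem \ref{thm-density} still allows $o(N^2)$ exceptional points away from $\Lambda$. To exclude them, we first treat a degenerate tripod.

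\begin{lemma}\label{lem-double}
Suppose $t_1=t_2\notin\{\pm1\}$, and an admissible set $K$ contains $t_1$. Then $\kappa\in\Omega$.
\end{lemma}

\begin{proof}
The set $K$ consists of two trajectories from $t_1$ to $\pm1$. The function $\Re\int_{t_1}^tS\,dt$ is positive on both sides of them. It changes sign across the other two trajectories from $t_1$. So the two arcs of $K$ are adjacent at $t_1$.

A holomorphic deformation of a double zero has the local normal form $(x^2-\delta)dx^2$, with $x$ and $\delta$ holomorphic in the parameters \cite[Proposition 3.1]{HM}. The discriminant of the numerator in \eqref{q} has a simple zero in $c$. So $(\kappa,\delta)$ are local coordinates. We may assume that the arcs of $K$ start along $\arg x=\pm\pi/4$.

For small $\delta>0$, the segment $(-\sqrt\delta,\sqrt\delta)$ is a trajectory, and the other two trajectories from $\sqrt\delta$ follow the arcs of $K$. Let $l_\pm(\kappa,\delta)$ be the corresponding periods. They are holomorphic in $\kappa$ and tend to $l_\pm(\kappa,0)$ as $\delta\to0$. The computation \eqref{I2} holds for any path and for either sign of $t_1=\pm ir$. So $l_-(\cdot,0)$ is not constant. By Hurwitz's theorem there are $\kappa_\delta\to\kappa$ with $l_-(\kappa_\delta,\delta)$ real. Then $l_+$ is real by the residue theorem. We obtain admissible tripods at $\kappa_\delta$, and \eqref{alltripods} gives $\kappa\in\Omega$.
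\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-location}]
Statement (2) follows from Theorem \ref{thm-density}, since $\rho>0$ on $\Omega_+$. Statement (3) follows from Lemma \ref{lem-shape} and Theorem \ref{thm-exist}, which also show that $\Omega$ contains $[-1,1]$ and $[-i,i]$.

Suppose (1) fails. Along a sequence $N\to\infty$ there are then exceptional points converging to a point of $\C\setminus\Lambda$. Their multiple eigenvalues satisfy $E=O(N)$ by \eqref{matrix}. We pass to subsequences freely, and assume that $E/n$ converges.

Because of the Jordan block, there are $Y$ and $\dot Y$ of the form \eqref{poly} with $(\mathcal L+n^2c)Y=0$ and $(\mathcal L+n^2c)\dot Y=Y\ne0$. The quotient $f=\dot Y/Y$ is rational. The function $F:=\psi^2f'$ satisfies
\begin{equation}\label{F}
F'=\frac{\psi^2}{t(t^2-1)},\qquad F=t^{1-\theta}(t^2-1)^{1/2}\,\Pi(t),
\end{equation}
where $\Pi$ is a polynomial of degree at most $2n$. In particular, every branch of $F$ vanishes at $\pm1$.

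In Steps 1--3 we assume that the limit of $\lambda$ is nonzero. Then the parameters \eqref{param} converge to some $(\kappa,c)$ with $\kappa\notin\Omega$. Since $D_N$ is even, we may take $\Re\kappa\ge0$. Thus $\kappa\notin\R$ or $\kappa>1$. From now on $q$ is the limit differential, and $Z=\{0,\pm1,t_1,t_2\}$.

{\bf Step 1.} We show that the zeros of $Y$ are asymptotically distributed on an admissible set.

Normalize $\max_{|t|=1}|R|=1$. We may assume that $n^{-1}\log|R|$ converges in $L^1_{\rm loc}$ to a subharmonic function $P\le\log^+|t|$. Its Riesz measure $\mu$ has mass at most $1$. Then $n^{-1}\log|\psi|$ converges to the multivalued function
\[
V:=P-\Re\big(\tfrac{1-\kappa}2\log t\big).
\]
Put $K=\operatorname{supp}\mu$ and $S=2\partial_tV$.

Near a point outside $Z$, equation \eqref{normal} has Liouville--Green solutions $q^{-1/4}e^{\pm nw}(1+O(1/n))$, where $w=\int\sqrt q\,dt$ is formed with the parameters of the equation \cite[Chapter 6]{Olver}. Expand $\psi$ in this basis. We find that locally
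\[
V=\max(\Re w+a,\,-\Re w+b),
\]
where one of the constants may be $-\infty$. So, off $Z$, the set $K$ is locally empty or a single arc of a trajectory. The measure $\mu$ is length measure on this arc, and $V$ increases away from it on both sides. Off $K\cup Z$, we have $\psi'/(n\psi)\to S$ and $n^{-1}\log|\psi|\to V$ locally uniformly, and $S^2=q$. Since $|S|=|q|^{1/2}$ is locally in $L^3$ on $\C\setminus\{0\}$, the function $V$ is continuous there.

Suppose $K$ contains a Jordan curve. Then $V$ is constant along it. If the curve surrounds $0$, this forces $\Im\kappa=0$, so $\kappa>1$. Whether or not it surrounds $0$, $V$ is therefore single-valued and subharmonic inside. It exceeds its boundary value there, which is impossible.

The trajectories in $K$ thus have finite length and are not closed. So they join points of $Z\setminus\{0\}$ and are finite in number. Hence $P$ differs from the logarithmic potential of $\mu$ by a constant, and $S$ has the form \eqref{S}. The residues of $S$ at $0$ and $\infty$ give
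\[
\mu(\{0\})\in\{0,1-\kappa\},\qquad\mu(\C)\in\{1,-\kappa\}.
\]
Only the first values are possible. So $K$ is admissible.

{\bf Step 2.} We find the limit of $nf'$.

From a point $t_0\notin K\cup Z$, follow the path of steepest descent of $V$. At a saddle, continue along either descending branch. The path either reaches $K$ or has infinite length, and in the second case $V\to-\infty$ along it. We claim that, unless it reaches a component of $K$ containing neither of $\pm1$,
\begin{equation}\label{fprime}
nf'\longrightarrow\frac1{2t(t^2-1)S}=\frac1v\quad\text{uniformly near }t_0 .
\end{equation}

If the path reaches $K$, continue it inside $K$ to a point $p=\pm1$. The function $V$ is constant on this last part, and $F(p)=0$.

If the path has infinite length, we choose $p$ on it as follows. Integrating \eqref{F} from $1$ gives $|\Pi|\le e^{Cn}$ on $|t|=\frac12$. Also, $P-\log(1+|t|)$ is bounded. So for each fixed $p$ on the path,
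\[
|F(p)|\le e^{n(2V(p)+C'+o(1))},
\]
with $C'$ independent of $p$. Take $p$ with $2V(p)+C'<2V(t_0)$.

In both cases, integrate \eqref{F} from $p$. By Hartogs' lemma, $n^{-1}\log|R|\le P+o(1)$ uniformly on the path, and the factor $|t^2-1|^{-1/2}$ is integrable. So $F(p)$, and the part of the integral outside a small disc about $t_0$, are exponentially smaller than $\psi(t)^2$ for $t$ close to $t_0$. Inside the disc $\psi'/(n\psi)\to S\ne0$, and integration by parts gives \eqref{fprime}.

{\bf Step 3.} We derive a contradiction.

Since $f$ is rational, $\oint dt/v=0$ on every loop on which \eqref{fprime} holds.

Suppose a component of $K$ contains neither of $\pm1$. Then it joins two simple zeros, and the other component is a trajectory from $-1$ to $1$. All descent paths from points near this trajectory reach it. So $dt/v$ has period zero around it. This is impossible for the holomorphic differential of an elliptic curve. Therefore \eqref{fprime} holds everywhere off $K\cup Z$. There are four cases.

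\emph{Case 1: $\pm1,t_1,t_2$ are distinct.} Then $K$ consists of two disjoint arcs or is a tripod. Two arcs would again give a zero period. A tripod contradicts \eqref{alltripods}.

\emph{Case 2: $t_1=t_2\ne\pm1$.} Here $dt/v$ has a simple pole at $t_1$, so $t_1\in K$. Lemma \ref{lem-double} gives $\kappa\in\Omega$.

\emph{Case 3: $t_1=\pm1$ and $t_2\notin\{\pm1\}$.} Again $dt/v$ has a simple pole at $t_1$, so $t_1\in K$. As $t_1$ is not a pole of $q$, Lemma \ref{lem-disc} gives $\Re\kappa=0$ and $K\subset\{|t|=1\}$. The unit circle is thus a trajectory near $t_1$, so $q(t_1)=(1+\kappa^2)/4>0$. Hence $\kappa\in[-i,i]\subset\Omega$.

\emph{Case 4: $t_1,t_2\in\{\pm1\}$.} Then $r^2=\pm1$, so $\kappa\in\{0,\pm i\}\subset\Omega$.

Each case is contradictory.

{\bf Step 4.} We treat the case $\lambda\to0$, that is, $\kappa\to\infty$.

Let $E/n\to\epsilon$. The substitution $t\mapsto-t$ changes the sign of $E$ and exchanges $\nu_\pm$, so we may assume $\epsilon\ne1$. In the variable $x=\kappa(t-1)$ we have, locally uniformly,
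\[
q\,dt^2\to\frac{x-x_1}{4x}\,dx^2,\qquad x_1:=2(\epsilon-1)\ne0,\qquad\frac1n\log|t^{1-\theta}|\to\Re x .
\]
The other terms of \eqref{normal} stay locally bounded off $x=0$.

Normalize $R$ on $|x|=1$, and drop the constant power of $\kappa$ from $\psi$. The local analysis and the maximum principle of Step 1 apply with $V=P+\frac12\Re x$. They show that $K$ is an arc from $0$ to $x_1$, and that $S=2\partial_xV\to\frac12$ at infinity.

A descent path either reaches $K$ or tends to infinity with $x/|x|\to-1$. The bound on $\Pi$, now taken on $|x|=1$, gives
\[
n^{-1}\log|F|\le\Re x+2\log(1+|x|)+C+o(1).
\]
The right side tends to $-\infty$ along an unbounded descent path. So Step 2 applies, and shows that
\[
n\kappa\,df\longrightarrow\frac{dx}{4xS}=\frac{dx}{2\sqrt{x(x-x_1)}}\quad\text{off }K .
\]
The limit has period $\pi i$ around $K$, whereas $df$ is exact. This contradiction proves (1).
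\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-radius}]
Fix $\delta\in(0,1)$. By Theorem \ref{thm-location}, for large $N$ all eigenvalues are simple, and hence holomorphic, in $|\lambda|<1-\delta$. By Theorems \ref{thm-location} and \ref{thm-density}, the disc $|\lambda|<1+\delta$ contains a square-root branch point for large $N$. So the $d$ series cannot all converge in that disc.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} M. Bertola, E. Chavez-Heredia and T. Grava, \emph{Exactly solvable anharmonic oscillator, degenerate orthogonal polynomials and Painlev\'e II}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{CHM} P. Cejnar, S. Heinze and M. Macek, \emph{Coulomb analogy for non-Hermitian degeneracies near quantum phase transitions}, Phys. Rev. Lett. \textbf{99} (2007), 100601.

\bibitem{HSG} W. D. Heiss, F. G. Scholtz and H. B. Geyer, \emph{The large $N$ behaviour of the Lipkin model and exceptional points}, J. Phys. A \textbf{38} (2005), 1843--1851.

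\bibitem{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem{LMG} H. J. Lipkin, N. Meshkov and A. J. Glick, \emph{Validity of many-body approximation methods for a solvable model. I}, Nuclear Phys. \textbf{62} (1965), 188--198.

\bibitem{MFR} A. Mart\'inez-Finkelshtein and E. A. Rakhmanov, \emph{Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials}, Comm. Math. Phys. \textbf{302} (2011), 53--111.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{RVM} P. Ribeiro, J. Vidal and R. Mosseri, \emph{Exact spectrum of the Lipkin--Meshkov--Glick model in the thermodynamic limit and finite-size corrections}, Phys. Rev. E \textbf{78} (2008), 021106.

\bibitem{STT} B. Shapiro, K. Takemura and M. Tater, \emph{On spectral polynomials of the Heun equation. II}, Comm. Math. Phys. \textbf{311} (2012), 277--300.

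\bibitem{ST} B. Shapiro and M. Tater, \emph{On spectral asymptotic of quasi-exactly solvable quartic potential}, arXiv:1412.3026.

\bibitem{SDC} P. Str\'ansk\'y, M. Dvo\v r\'ak and P. Cejnar, \emph{Exceptional points near first- and second-order quantum phase transitions}, Phys. Rev. E \textbf{97} (2018), 012112.

\bibitem{Strebel} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}
\end{document}
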